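\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\convd}{\overset{d}{\longrightarrow}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Gibbs partitions: a short proof of the phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stufler's local limit theorem for the number of
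components of a Gibbs partition in the dense case. The known proof rests on
asymptotics for randomly stopped sums, which rest in turn on a local large
deviation theorem. We replace both by a counting inequality, obtained by marking
a fixed number of points in distinct components. The other ingredients are the
law of large numbers, the renewal theorem, Gnedenko's local limit theorem and
basic facts on regular variation. We also derive the functional limit theorem
for the component sizes, and use the same inequality to treat the convergent,
mixture and dilute cases.
\end{abstract}

\section{Introduction}

A Gibbs partition splits $n$ points into components at random, with one weight
sequence acting on the number of components and another on their sizes. The
model covers many random graphs, trees and maps \cite{Pitman}, and is known in
enumeration as a composition scheme $V(W(z))$. Stufler \cite{Stufler} described
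its phase diagram for regularly varying weights. Earlier work on parts of this
diagram includes \cite{BFSS,BKW,Stufler18}.

The number $N_n$ of components has a law of the form
\[
 \PP(N_n=\ell)=\frac{q_\ell\,\PP(S_\ell=n)}{Z_n},
 \qquad Z_n=\sum_{\ell\ge1}q_\ell\,\PP(S_\ell=n),
\]
where $(q_\ell)$ is a probability distribution and $S_\ell=X_1+\dots+X_\ell$ is
a random walk with non-negative integer steps. The difficulty lies in estimating
$Z_n$. In \cite{Stufler} this estimate is taken from the literature. Here we
prove it directly, and recover the five theorems of \cite{Stufler} without using
any result on randomly stopped sums or large deviations. We do not revisit the
corollaries of that paper, or its extended composition schemes.

\paragraph{The dense case}
Our main concern is \cite[Thm.~3.1]{Stufler}. It states that $N_n$ concentrates
at $n/\mu$, where $\mu=\EE[X_1]$, and obeys a stable local limit theorem. The
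estimate needed is $Z_n\sim q_{\fl{n/\mu}}/\mu$. For critical schemes this is due
to Bloznelis \cite[Thm.~1]{Bloznelis}, whose proof combines the renewal theorem
with Doney's local large deviation theorem \cite{Doney89}. For supercritical
schemes it goes back to Hilberdink \cite{Hilberdink}. Weighted renewal theorems
\cite{EMO,Lin,BB} are closely related. For summable weights, however, the general
results of \cite{Lin,BB} assume $\PP(X_1\ge n)=o(q_n)$, which fails in part of the
dense phase. The refinement in \cite[Sec.~3]{BB} requires finite variance and
again uses a local large deviation theorem.

The obstacle is the range $\ell<n/(2\mu)$, where $q_\ell$ may be far larger than
$q_n$. We handle it with the inequality
\[
 \PP(S_\ell=n)\le \ell\sup_{k>n/r}\PP(X_1=k)
 +\Big(\frac{e\ell}{n}\Big)^{r}\,\EE[X_1\cdots X_r;\,S_\ell=n],
\]
which holds for every step distribution and is proved by counting. The last
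expectation is $\mu^r$ times a local probability for a walk whose first $r$ steps
are size-biased. Its sum over $\ell<n/(2\mu)$ therefore tends to zero by the law
of large numbers, while the factor $(\ell/n)^r$ absorbs the weight $q_\ell$. One
split of $Z_n$ thus suffices. Critical and supercritical schemes, with finite or
infinite variance, are treated by the same argument.

The devices involved are familiar. The union bound for a large summand is
standard, see \cite[Lem.~1]{Bloznelis}. So is the last-visit bound for a renewal
sum, see \cite[Lem.~2.3]{BB}. Elementary symmetric polynomials are used for tail
bounds in \cite{SSS}. Size-biased sampling of components is a basic tool of
\cite{Pitman}, and is used in \cite{Stufler26} to identify limits of component
sizes. What we add is the step of keeping the event $\{S_\ell=n\}$ inside the
symmetric moment, so that the bound can be summed over $\ell$. We are not aware
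of an earlier use of this step for the present problem.

\paragraph{The convergent and mixture cases}
The same inequality shows that the small values of $\ell$ contribute a single
giant component. This gives the convergent case under somewhat weaker assumptions
than in \cite{Stufler}, and the mixture case follows at once. For subcritical
schemes we repeat the classical subexponential argument \cite{CNW,FKZ,Stufler18}.
Dense and mixture phases at the Cauchy boundary were found by Baeriswyl and
Stufler \cite{BS} using local large deviation estimates. We do not treat those
phases.

\paragraph{The dilute case}
With a truncated mean in place of $\mu$, the inequality supplies an integrable
majorant, and the theorem follows by dominated convergence. A wider dilute regime
is treated in \cite{Stufler26} by quoting a theorem of Doney \cite{Doney97} for
$Z_n$.

\subsection*{Plan of the paper}
Section~\ref{sec:prel} defines the model and lists the classical results we use.
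The theorems are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proofs}. The complete proof of the main result,
Theorem~\ref{te:dense}, opens Section~\ref{sec:proofdense}.

\section{Preliminaries}\label{sec:prel}

\subsection{The Gibbs partition model}

Let $V(z)=\sum_{\ell\ge1}v_\ell z^\ell$ and $W(z)=\sum_{k\ge0}w_kz^k$ have
non-negative coefficients and radii of convergence $\rho_v$ and $\rho_w$. We list
the component sizes of the Gibbs partition of $n$ points in uniformly random
order as $(K_1,\dots,K_{N_n})$. This vector takes a value $(k_1,\dots,k_\ell)$
with sum $n$ with probability proportional to $v_\ell w_{k_1}\cdots w_{k_\ell}$.

Given $\rho>0$ with $0<V(W(\rho))<\infty$, define two probability distributions by
\[
 p_k=\frac{w_k\rho^k}{W(\rho)},\qquad q_\ell=\frac{v_\ell W(\rho)^\ell}{V(W(\rho))}.
\]
Let $X,X_1,X_2,\dots$ be independent with law $(p_k)$, and let $N$ have law
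$(q_\ell)$. Put $\mu=\EE[X]$, $S_\ell=X_1+\dots+X_\ell$ and
$Z_n=\sum_\ell q_\ell\PP(S_\ell=n)$. Since the powers of $\rho$ and $W(\rho)$
cancel, for $k_1+\dots+k_\ell=n$ we have
\begin{equation}\label{eq:law}
 \PP\big((K_1,\dots,K_{N_n})=(k_1,\dots,k_\ell)\big)
 =\frac{q_\ell\,p_{k_1}\cdots p_{k_\ell}}{Z_n},
 \qquad \PP(N_n=\ell)=\frac{q_\ell\,\PP(S_\ell=n)}{Z_n}.
\end{equation}
This is Kolchin's representation \cite[Thm.~1.2]{Pitman}.

\subsection{Notation and classical tools}\label{sec:tools}

Limits are taken as $n\to\infty$. We write $\EE[\xi;A]$ for
$\EE[\xi\mathbf 1_A]$, and $x_n\asymp y_n$ if $x_n=O(y_n)$ and $y_n=O(x_n)$. The
constant $C$ may change from line to line and never depends on $n$ or $\ell$. The
functions $L_v$ and $L_w$ are slowly varying.

\emph{Regular variation} \cite[Sec.~1.5]{BGT}. Let $x_n\ge0$ be regularly varying
with index $\beta$. Then $x_n=n^{\beta+o(1)}$, and $x_m/x_n\to t^\beta$ whenever
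$m/n\to t\in\,]0,\infty[$. Moreover,
\begin{equation}\label{eq:rv}
 \max_{k\le n}x_k\sim x_n\quad\text{if }\beta>0,
 \qquad\qquad \sup_{k\ge n}x_k\sim x_n\quad\text{if }\beta<0.
\end{equation}
By Karamata's theorem, $\sum_{k\le n}x_k\asymp nx_n$ if $\beta>-1$, and
$\sum_{k>n}x_k\asymp nx_n$ if $\beta<-1$.

\emph{The renewal theorem} \cite{EFP}. If $0<\mu<\infty$ and
$\gcd\{k:p_k>0\}=1$, then $\sum_{\ell\ge0}\PP(S_\ell=n)\to1/\mu$.

\emph{Gnedenko's local limit theorem} \cite[Thm.~4.2.1]{IL}. Let
$d=\gcd\{j-k:p_jp_k>0\}$ be the span of $X$, and fix $k_0$ with $p_{k_0}>0$. If
$(S_\ell-A_\ell)/B_\ell$ converges in distribution to an $\alpha$-stable law with
density $f$, then
\begin{equation}\label{eq:gnedenko}
 \lim_{\ell\to\infty}\ \sup_{k\equiv k_0\ell\ (\mathrm{mod}\ d)}
 \Big|B_\ell\,\PP(S_\ell=k)-d\,f\Big(\frac{k-A_\ell}{B_\ell}\Big)\Big|=0.
\end{equation}
Here $f$ is continuous and vanishes at $\pm\infty$, and $B_\ell$ is regularly
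varying with index $1/\alpha$. If $p_k$ is regularly varying with index $-a<-1$,
then $d=1$ and the hypothesis holds with $\alpha=\min(a-1,2)$. The norming
sequences used below are the standard ones, see \cite[Sec.~XVII.5]{Feller}.

\section{Main results}\label{sec:main}

\subsection{The dense case}

Suppose that $v_n=L_v(n)n^{-b}\rho_v^{-n}$ with $b>1$ and $\rho_v>0$. We consider
two alternative assumptions on $W$.
\begin{enumerate}[\quad i)]
\item $W(\rho_w)=\rho_v$ and $w_n=L_w(n)n^{-a}\rho_w^{-n}$ with $a>2$. Moreover,
either $b<a$, or $b=a$ and $L_w(n)=o(L_v(n))$.
\item $w_0<\rho_v<W(\rho_w)$, the series $W$ is not a monomial, and
$\gcd\{k:w_k>0\}=1$.
\end{enumerate}
In both cases we choose $\rho$ with $W(\rho)=\rho_v$. Then $q_\ell$ is regularly
varying with index $-b$, and $0<\mu<\infty$. Let $\alpha=\min(a-1,2)$ in case~i)
and $\alpha=2$ in case~ii). Let $(Y_s)_{s\ge0}$ be the spectrally positive L\'evy
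process with $\EE[e^{-tY_s}]=e^{st^\alpha}$, and let $h$ be the density of $-Y_1$.
We have $(S_n-n\mu)/B_n\convd Y_1$ for
\[
 B_n=\begin{cases}
 \sqrt{n\VV[X]/2}, & \VV[X]<\infty,\\
 \sqrt{n\,\EE[X^2;X\le x_n]/2}, & \VV[X]=\infty,\ \alpha=2,\\
 |\Gamma(1-\alpha)|^{1/\alpha}\inf\{x:\PP(X>x)\le1/n\}, & 1<\alpha<2,
 \end{cases}
\]
where $x_n=\sup\{x>0:n\,\EE[X^2;X\le x]\ge x^2\}$. The fluctuations of $N_n$ have
the scale
\[
 D_n=\mu^{-1-1/\alpha}B_n\sim B_{\fl{n/\mu}}/\mu,
\]
which is written $L(n)n^{1/\alpha}$ in \cite{Stufler}.

\begin{theorem}[{\cite[Thm.~3.1]{Stufler}}]\label{te:dense}
Under assumption i) or ii) we have $(N_n-n/\mu)/D_n\convd-Y_1$. If $X$ has span
$d=1$, as it always does in case i), then for each $\delta>0$
\begin{equation}\label{eq:llt}
 \sup_{\ell\ge\delta n}
 \Big|D_n\,\PP(N_n=\ell)-h\Big(\frac{\ell-n/\mu}{D_n}\Big)\Big|\to0.
\end{equation}
For a general span $d$ the same holds with $h$ multiplied by $d$ and with $\ell$
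restricted to $k_0\ell\equiv n\pmod d$. The other values of $\ell$ have
probability zero.
\end{theorem}

\begin{remark}
In ii) we have spelled out two conditions that are implicit in \cite{Stufler}.
The bound $w_0<\rho_v$ keeps the partition function finite, and a monomial $W$
would make $N_n$ deterministic. The span is not mentioned there, but it matters:
for $W(z)=z+z^3$ the number $N_n$ has the parity of $n$. We have also corrected
the constants in the second and third line of the definition of $B_n$.
\end{remark}

The next result contains \cite[Thm.~3.3 and Lem.~3.5]{Stufler}. Part a) is
announced in this generality in the introduction of that paper, and proved there
for particular sequences $s_n$.

\begin{theorem}\label{te:sizes}
Under assumption i) or ii) the following hold.
\begin{enumerate}[\quad a)]
\item Let $s_n=o(n)$ be integers with $s_n/D_n\to\infty$, and put
$m=\fl{n/\mu}-s_n$. Then
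\[
 \dTV\big((K_1,\dots,K_{\min(N_n,m)}),(X_1,\dots,X_m)\big)\to0.
\]
\item In $\mathbb D([0,1],\RR)$ with the $J_1$-topology,
\[
 \Big(\frac1{D_n}\Big(\sum_{i\le sN_n}K_i-sN_n\mu\Big)\Big)_{0\le s\le1}
 \convd(\mu Y_s)_{0\le s\le1}.
\]
\end{enumerate}
\end{theorem}

\subsection{The convergent case}

From now on we take $\rho=\rho_w\in\,]0,\infty[$. If $0<V'(W(\rho_w))<\infty$,
then $\EE[N]<\infty$. Let $\hat N$ be independent of the walk, with
$\PP(\hat N=\ell)=\ell q_\ell/\EE[N]$. Let $\Xi_n$ be the vector obtained from
$(X_1,\dots,X_{\hat N-1})$ by inserting $n-S_{\hat N-1}$ at a uniformly chosen
position $J\in\{1,\dots,\hat N\}$.

\begin{theorem}[{cf.\ \cite[Thm.~3.11]{Stufler}}]\label{te:conv}
Suppose that $0<V'(W(\rho_w))<\infty$ and that one of the following holds, where
in the first three cases $w_n=L_w(n)n^{-a}\rho_w^{-n}$.
\begin{enumerate}[\quad i)]
\item $a>2$ and $q_n=o(p_n)$.
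\item $1<a<2$.
\item $a=2$, and either $\EE[N^{1+\epsilon}]<\infty$ for some $\epsilon>0$, or
$L_w$ has a limit in $]0,\infty[$ and $\EE[N\log^2N]<\infty$.
\item $\rho_v>W(\rho_w)$, $w_n/w_{n+1}\to\rho_w$ and
$w_n^{-1}\sum_{i+j=n}w_iw_j\to2W(\rho_w)<\infty$.
\end{enumerate}
Then $\dTV((K_1,\dots,K_{N_n}),\Xi_n)\to0$. In particular, $N_n\convd\hat N$.
\end{theorem}

This includes the whole list in \cite[Thm.~3.11]{Stufler}. Conditions i), iii)
and iv)a) of that list imply both $q_n=o(p_n)$ and $\EE[N^{1+\epsilon}]<\infty$
for some $\epsilon>0$. Its conditions iv)d) and iv)e) fall under our i). Its
conditions iv)b), iv)c) and ii) fall under our ii), iii) and iv), respectively.

\subsection{The mixture case}

\begin{theorem}[{cf.\ \cite[Thm.~3.12]{Stufler}}]\label{te:mix}
Suppose that $W(\rho_w)=\rho_v$, $v_n=L_v(n)n^{-a}\rho_v^{-n}$ and
$w_n=L_w(n)n^{-a}\rho_w^{-n}$ with $a>2$, and that
\[
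 \frac{\mu^{a-1}L_v(n)}{V'(\rho_v)L_w(n)}\to\theta\in\,]0,\infty[.
\]
Then the event $\cE_n=\{N_n\ge n/(2\mu)\}$ satisfies
$\PP(\cE_n)\to\theta/(1+\theta)$. Conditionally on $\cE_n$, the conclusions of
Theorems~\ref{te:dense} and~\ref{te:sizes} hold with $\alpha=\min(a-1,2)$.
Conditionally on its complement, the conclusion of Theorem~\ref{te:conv} holds.
\end{theorem}

The limit of $\PP(\cE_n)$ is given as $\theta$ in \cite{Stufler}. As the proof
shows, $\theta$ is the limiting ratio of the probabilities of $\cE_n$ and its
complement.

\subsection{The dilute case}

\begin{theorem}[{\cite[Thm.~3.13]{Stufler}}]\label{te:dilute}
Suppose that $W(\rho_w)=\rho_v$, $v_n=L_v(n)n^{-b}\rho_v^{-n}$ and
$w_n\sim c_wn^{-a}\rho_w^{-n}$ with $c_w>0$ and $1<a,b<2$. Put $\alpha=a-1$. Let
$f$ be the density of the stable variable $\zeta>0$ with
$\EE[e^{-t\zeta}]=\exp\big(-\frac{c_w\Gamma(1-\alpha)}{\alpha W(\rho_w)}t^\alpha\big)$.
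Then $N_n/n^\alpha$ converges in distribution to the law with density
\[
 \tilde f(x)=\frac{x^{-b-1/\alpha}f(x^{-1/\alpha})}{\alpha\,\EE[\zeta^{\alpha(b-1)}]},
 \qquad x>0,
\]
and $\sup_{\ell\ge\delta n^\alpha}|n^\alpha\PP(N_n=\ell)-\tilde f(\ell/n^\alpha)|\to0$
for each $\delta>0$.
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

\subsection{The dense case}\label{sec:proofdense}

\begin{lemma}\label{le:mark}
For any step distribution $(p_k)_{k\ge0}$ and all integers $\ell,n,r\ge1$,
\[
 \PP(S_\ell=n)\le \ell\sup_{k>n/r}p_k
 +\Big(\frac{e\ell}{n}\Big)^{r}\,\EE[X_1\cdots X_r;\,S_\ell=n],
\]
where the last term is omitted if $\ell<r$.
\end{lemma}

\begin{proof}
Conditioning on the other summands gives
$\PP(S_\ell=n,X_i>n/r)\le\sup_{k>n/r}p_k$ for each $i\le\ell$. This accounts for
the first term.

Now suppose that $S_\ell=n$ and that all summands are at most $n/r$, so that
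$\ell\ge r$. View the summands as components with $n$ points in total, and mark
$r$ points in distinct components, one after another. After $j$ marks, at least
$n-jn/r$ points are still available. Hence
\[
 \sum_{\substack{i_1,\dots,i_r\le\ell\\ \text{distinct}}}X_{i_1}\cdots X_{i_r}
 \ \ge\ \prod_{j=0}^{r-1}\Big(n-\frac{jn}{r}\Big)
 =r!\Big(\frac nr\Big)^r\ge\Big(\frac ne\Big)^r.
\]
By symmetry, the expectation of the left side on the event $\{S_\ell=n\}$ is at
most $\ell^r\,\EE[X_1\cdots X_r;S_\ell=n]$. Markov's inequality gives the second
term.
\end{proof}

\begin{lemma}\label{le:window}
Suppose that $0<\mu<\infty$. Let $T$ be a random non-negative integer that is
independent of the walk. Then for each $\epsilon>0$
\[
 \sum_{\ell\,:\,|\ell-n/\mu|>\epsilon n}\PP(T+S_\ell=n)\to0.
\]
\end{lemma}

\begin{proof}
The events $\{T+S_\ell=n,\,X_{\ell+1}>0\}$, $\ell\ge0$, are disjoint. So the sum,
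multiplied by $\PP(X>0)$, is at most the probability that $T+S_\ell=n$ for some
$\ell$ with $|\ell-n/\mu|>\epsilon n$. By the strong law of large numbers, almost
surely this happens for only finitely many $n$.
\end{proof}

\begin{corollary}\label{co:few}
Suppose that $0<\mu<\infty$ and $q_\ell=O(\bar q_\ell)$, where $\bar q_\ell$ is
regularly varying with index $-\beta<0$. Fix integers $r>\beta$ and $M\ge0$. Then
\[
 \sum_{M<\ell<n/(2\mu)}q_\ell\,\PP(S_\ell=n)
 \le\Big(\sup_{k>n/r}p_k\Big)\sum_{M<\ell<n/(2\mu)}\ell q_\ell\ +\ o(\bar q_n).
\]
\end{corollary}

\begin{proof}
Let $T$ be a sum of $r$ independent variables with law $(kp_k/\mu)_{k\ge1}$,
independent of the walk. Then
$\EE[X_1\cdots X_r;S_\ell=n]=\mu^r\,\PP(T+S_{\ell-r}=n)$ for $\ell\ge r$. The
second term of Lemma~\ref{le:mark} therefore contributes at most
\[
 \Big(\frac{e\mu}{n}\Big)^r\max_{\ell<n/(2\mu)}\ell^rq_\ell
 \ \cdot\sum_{j<n/(2\mu)}\PP(T+S_j=n).
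\]
The maximum is $O(n^r\bar q_n)$ by \eqref{eq:rv}, and the sum tends to zero by
Lemma~\ref{le:window}.
\end{proof}

Whenever $\mu<\infty$ we write $Z_n=Z_n^-+Z_n^+$, where $Z_n^-$ collects the terms
with $\ell<n/(2\mu)$.

\begin{proof}[Proof of Theorem~\ref{te:dense}]
\emph{Step 1: $Z_n^-=o(q_n)$.} We apply Corollary~\ref{co:few} with $\bar q=q$ and
$M=0$, and must show that the product on its right side is $o(q_n)$. In case ii)
we have $\rho<\rho_w$, so the supremum decays exponentially. In case i) the
supremum is $O(p_n)$. If $b>2$, then $\sum_\ell\ell q_\ell<\infty$, and
$p_n=o(q_n)$ by assumption. If $b\le2$, then the product is at most
$n^{-a+2-b+o(1)}$, which is $o(q_n)$ because $a>2$.

\emph{Step 2: $Z_n^+\sim q_{\fl{n/\mu}}/\mu$.} By Lemma~\ref{le:window} with $T=0$
and the renewal theorem, there is a sequence $\epsilon_n\to0$ with
\begin{equation}\label{eq:window}
 \sum_{|\ell-n/\mu|\le\epsilon_nn}\PP(S_\ell=n)\to\frac1\mu,
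 \qquad \sum_{|\ell-n/\mu|>\epsilon_nn}\PP(S_\ell=n)\to0.
\end{equation}
The ratio $q_\ell/q_{\fl{n/\mu}}$ tends to $1$ uniformly in the first range. By
\eqref{eq:rv} it is bounded for $\ell\ge n/(2\mu)$. This proves the claim, and
with Step~1 it gives $Z_n\sim q_{\fl{n/\mu}}/\mu$.

\emph{Step 3: the local limit.} By \eqref{eq:law} and \eqref{eq:gnedenko},
uniformly for $\ell\ge\delta n$ with $k_0\ell\equiv n\pmod d$,
\begin{equation}\label{eq:step3}
 D_n\,\PP(N_n=\ell)=\frac{q_\ell/B_\ell}{q_{\fl{n/\mu}}/B_{\fl{n/\mu}}}
 \Big(d\,h\Big(\frac{\ell\mu-n}{B_\ell}\Big)+o(1)\Big).
\end{equation}
The prefactor is bounded by \eqref{eq:rv}. To prove uniform convergence, take any
sequence $\ell=\ell(n)$ in this range, and pass to a subsequence along which
$(\ell-n/\mu)/D_n\to x\in[-\infty,\infty]$. It suffices to show that
\eqref{eq:step3} tends to $d\,h(x)$, where $h(\pm\infty)=0$.

If $x$ is finite, then $\ell\sim n/\mu$ because $D_n=o(n)$. Hence the prefactor
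tends to $1$ and $B_\ell\sim\mu D_n$, so the argument of $h$ tends to $x$. If $x$
is infinite, then $|\ell\mu-n|/B_\ell\to\infty$. Indeed, for $\ell\le2n/\mu$ we
have $B_\ell=O(D_n)$, and for $\ell>2n/\mu$ the quotient is at least
$\ell\mu/(2B_\ell)$. So \eqref{eq:step3} tends to $0$.

This proves the local limit theorem. Since $\gcd(k_0,d)=1$, the admissible $\ell$
form one residue class modulo $d$. Summing over those for which
$(\ell-n/\mu)/D_n$ lies in a bounded interval gives the convergence in
distribution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:sizes}]
a) Let $k_1,\dots,k_m\ge0$ have a sum $y$ with $|y-m\mu|\le\mu s_n/2$. Then
$n'=n-y$ lies between $\mu s_n/2$ and $2\mu s_n$ for large $n$. By \eqref{eq:law},
\[
 \PP(N_n\ge m,\ K_i=k_i\text{ for }i\le m)
 \ge p_{k_1}\cdots p_{k_m}\sum_{j\le2n'/\mu}\frac{q_{m+j}}{Z_n}\,\PP(S_j=n').
\]
Here $m+j\sim n/\mu$ uniformly, so $q_{m+j}/Z_n\to\mu$. By \eqref{eq:window} at
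$n'$, the sum tends to $1$ uniformly in $k_1,\dots,k_m$. Since $s_n/B_m\to\infty$,
the vector $(X_1,\dots,X_m)$ satisfies the condition on $y$ with probability
tending to $1$. This proves a).

b) Fix $s_n$ as in a), and put $R_j=\sum_{i\le j}(K_i-\mu)$ and $R'_j=S_j-j\mu$.
Skorokhod's invariance principle \cite{Skorokhod} states that
$(R'_{\fl{tn}}/B_n)_{t\ge0}\convd(Y_t)_{t\ge0}$ in $\mathbb D([0,\infty[,\RR)$. In
particular, $\max_{j\le2s_n}|R'_j|=o_p(D_n)$, and the same holds for
$\max_{j\le2s_n}|R'_{m+j}-R'_m|$.

By a) and Theorem~\ref{te:dense}, we may couple the partition with the walk so
that, with probability tending to $1$, we have $m\le N_n\le m+2s_n$ and $K_i=X_i$
for all $i\le m$. As $2s_n\le m$ for large $n$, it follows that
$\max_{j\le N_n-m}|R_j|=o_p(D_n)$. Given $N_n$ the sizes are exchangeable, so also
$\max_{j\le N_n-m}|R_{m+j}-R_m|=o_p(D_n)$. Altogether,
\[
 \max_{j\le N_n}|R_j-R'_j|=o_p(D_n).
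\]
The process in b) is thus uniformly within $o_p(1)$ of
$(R'_{\fl{sN_n}}/D_n)_{0\le s\le1}$. Now
$(R'_{\fl{tn/\mu}}/D_n)_{t\ge0}\convd(\mu Y_t)_{t\ge0}$, the ratio $\mu N_n/n$
tends to $1$ in probability, and $Y$ is almost surely continuous at time $1$. The
time change $t=s\mu N_n/n$ completes the proof.
\end{proof}

\subsection{The convergent case}

The first lemma is classical \cite{CNW,FKZ}, and we include its usual proof. It
applies in case iv) of Theorem~\ref{te:conv} by assumption. It also applies when
$p_n$ is regularly varying, by dominated convergence in
$p_n^{-1}\sum_{k\le n/2}p_kp_{n-k}$.

\begin{lemma}\label{le:subexp}
Suppose that $p_{n+1}\sim p_n$ and $\PP(S_2=n)\sim2p_n$. Then
$\PP(S_\ell=n)\sim\ell p_n$ for each fixed $\ell$. For each $\epsilon>0$ there are
$C$ and $A$ such that $\PP(S_\ell=n)\le C(1+\epsilon)^\ell p_n$ for all $\ell\ge1$
and $n>A$.
\end{lemma}

\begin{proof}
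Take $A$ so large that $p_k>0$ for $k>A$, and write
\[
 \PP(S_{\ell+1}=n)=\sum_{k\le A}\PP(S_\ell=k)p_{n-k}
 +\sum_{A<k\le n}\PP(S_\ell=k)p_{n-k}.
\]
The first sum is $(\PP(S_\ell\le A)+o(1))p_n$, and it is at most $Cp_n$ uniformly
in $\ell$ and $n>A$. The case $\ell=1$ therefore gives
$\sum_{A<k\le n}p_kp_{n-k}\sim(1+\PP(X>A))p_n$. The first claim follows by
induction on $\ell$, letting $n$ and then $A$ tend to infinity.

For the second claim, fix $A$ with $\PP(X>A)<\epsilon$ and put
$c_\ell=\sup_{n>A}\PP(S_\ell=n)/p_n$. After enlarging $C$ to cover finitely many
values of $n$, the display gives $c_{\ell+1}\le C+(1+\epsilon)c_\ell$. Hence
$c_\ell=O((1+\epsilon)^\ell)$.
\end{proof}

For $a\le2$ we use Lemma~\ref{le:mark} with a truncated mean. Bounds of the
following type are known, see for instance \cite{Doney97} for $a<2$.

\begin{lemma}\label{le:heavy}
Let $p_n$ be regularly varying with index $-a$, where $1<a\le2$. If $a<2$, put
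$\phi(\ell)=1$. If $a=2$, put $\phi(\ell)=\ell^\epsilon$ for some $\epsilon>0$. If
$p_n\asymp n^{-2}$, we may also take $\phi(\ell)=\log^2(2\ell)$. Then
$\PP(S_\ell=n)\le C\ell\phi(\ell)p_n$ for all $\ell\ge1$ and all $n\ge n_0$, with
$n_0$ independent of $\ell$.
\end{lemma}

\begin{proof}
Here \eqref{eq:gnedenko} holds with $B_\ell=\min\{k\ge1:\PP(X>k)\le1/\ell\}$, so
$\sup_k\PP(S_\ell=k)\le C/B_\ell$. The sequence $F(\ell)=\ell\phi(\ell)B_\ell$ is
regularly varying with positive index. Fix an integer $r$ larger than this index.
Put $\mu_n=\EE[X;X\le n]$ and $t_n=\fl{n/\mu_n}$, so that $t_n\to\infty$.
Conditioning on $X_1,\dots,X_r$ gives, for $\ell\ge r$,
\[
 \EE[X_1\cdots X_r;S_\ell=n]\le\mu_n^r\sup_k\PP(S_{\ell-r}=k)\le C\mu_n^r/B_\ell.
\]
We use Lemma~\ref{le:mark} for $\ell\le t_n$ and the bound $C/B_\ell$ for
$\ell>t_n$. This yields
\[
 \PP(S_\ell=n)\le C\ell p_n+\frac{C}{B_\ell}\min\big(1,(\ell/t_n)^r\big)
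 \le C\ell p_n+\frac{C\ell\phi(\ell)}{F(t_n)},
\]
where the last step is \eqref{eq:rv}, applied to $\ell^r/F(\ell)$ and to
$1/F(\ell)$.

It remains to check that $1/F(t_n)=O(p_n)$. If $a<2$, Karamata's theorem gives
$t_n\asymp1/(np_n)\asymp1/\PP(X>n)$. Hence $B_{t_n}\asymp n$ and
$F(t_n)\asymp1/p_n$. If $a=2$ and $\phi(\ell)=\ell^\epsilon$, then
$t_n=n^{1+o(1)}$ and $F(t_n)=n^{2+\epsilon+o(1)}$. In the last case
$t_n\asymp n/\log n$ and $B_\ell\asymp\ell$, so $F(t_n)\asymp n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:conv}]
We first show that $Z_n\sim\EE[N]p_n$. For fixed $\ell$ we have
$\PP(S_\ell=n)/p_n\to\ell$ by Lemma~\ref{le:subexp}. In cases ii) and iii),
Lemma~\ref{le:heavy} provides a majorant that is summable against $q_\ell$. In
case iv), $q_\ell$ decays exponentially and Lemma~\ref{le:subexp} provides one. So
dominated convergence applies in these three cases.

In case i), \eqref{eq:window} gives $Z_n^+\le C\sup_{\ell\ge n/(2\mu)}q_\ell=o(p_n)$.
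The terms of $Z_n^-$ with $\ell\le M$ sum to $(\EE[N;N\le M]+o(1))p_n$. By
Corollary~\ref{co:few} with $\bar q=p$, the others sum to at most
$(C\,\EE[N;N>M]+o(1))p_n$, with $C$ independent of $M$. Letting $M\to\infty$ gives
\begin{equation}\label{eq:giant}
 Z_n^-\sim\EE[N]p_n.
\end{equation}
Note that \eqref{eq:giant} used only $a>2$ and $q_n=O(p_n)$.

Now fix $1\le j\le\ell$ and integers $x_1,\dots,x_{\ell-1}\ge0$ with sum $y$. By
\eqref{eq:law}, the vector of component sizes equals
$(x_1,\dots,x_{j-1},n-y,x_j,\dots,x_{\ell-1})$ with probability
\[
 \frac{q_\ell\,p_{n-y}}{Z_n}\prod_{i<\ell}p_{x_i}
 \to\frac{q_\ell}{\EE[N]}\prod_{i<\ell}p_{x_i}
 =\PP(\hat N=\ell,\ J=j,\ X_i=x_i\text{ for }i<\ell).
\]
On the event on the right, $\Xi_n$ equals the same vector. These limits sum to
$1$, and finitely many distinct choices of $(\ell,j,x_1,\dots,x_{\ell-1})$ give
distinct vectors for large $n$. Hence the total variation distance tends to zero.
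\end{proof}

\subsection{The mixture case}

\begin{proof}[Proof of Theorem~\ref{te:mix}]
Here $q_n\asymp p_n$, so \eqref{eq:giant} holds. Step~2 of the proof of
Theorem~\ref{te:dense} did not compare $p_n$ with $q_n$, so it applies as well.
Since $\EE[N]=\rho_vV'(\rho_v)/V(\rho_v)$ and $W(\rho_w)=\rho_v$, we obtain
\[
 \frac{Z_n^+}{Z_n^-}\sim\frac{\mu^{a-1}q_n}{\EE[N]p_n}
 =\frac{\mu^{a-1}L_v(n)}{V'(\rho_v)L_w(n)}\to\theta.
\]
Thus $\PP(\cE_n)=Z_n^+/Z_n\to\theta/(1+\theta)$.

Conditioning on $\cE_n$ restricts \eqref{eq:law} to $\ell\ge n/(2\mu)$ and
replaces $Z_n$ by $Z_n^+\sim q_{\fl{n/\mu}}/\mu$. Step~3 and the proof of
Theorem~\ref{te:sizes} use nothing else about $Z_n$, so they apply unchanged. For
the excluded values of $\ell$ the conditional probability is zero, and the density
term in \eqref{eq:llt} tends to zero uniformly. Conditioning on the complement
replaces $Z_n$ by $Z_n^-\sim\EE[N]p_n$, and the last paragraph of the preceding
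proof applies.
\end{proof}

\subsection{The dilute case}

\begin{proof}[Proof of Theorem~\ref{te:dilute}]
We have $\PP(X>x)\sim c_wx^{-\alpha}/(\alpha W(\rho_w))$, so
$S_\ell/\ell^{1/\alpha}\convd\zeta$. For $x>0$ put
\[
 G_n(x)=\frac{q_\ell}{q_{\fl{n^\alpha}}}\,n\,\PP(S_\ell=n)
 \qquad\text{with}\qquad \ell=\lceil xn^\alpha\rceil .
\]
By \eqref{eq:law}, $n^\alpha\PP(N_n=\ell)=G_n(\ell/n^\alpha)/\int_0^\infty G_n$. By
\eqref{eq:gnedenko} and regular variation, $G_n(x)$ tends to
$G(x)=x^{-b-1/\alpha}f(x^{-1/\alpha})$ uniformly on compact subsets of
$]0,\infty[$.

Fix $0<\epsilon<2-b$ and write $t=\ell/n^\alpha\ge x$. If $t\le1$, then
$n\PP(S_\ell=n)\le Ct$ by Lemma~\ref{le:heavy}, and
$q_\ell/q_{\fl{n^\alpha}}\le Ct^{-b-\epsilon}$ by \eqref{eq:rv} applied to
$\ell^{b+\epsilon}q_\ell$. If $t>1$, then $n\PP(S_\ell=n)\le Ct^{-1/\alpha}$ by
\eqref{eq:gnedenko}, and $q_\ell/q_{\fl{n^\alpha}}\le C$. Hence, for large $n$ and
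all $x>0$,
\[
 G_n(x)\le C\min\big(x^{1-b-\epsilon},\,x^{-1/\alpha}\big).
\]
This majorant is integrable and vanishes at infinity. Therefore $G_n\to G$
uniformly on $[\delta,\infty[$ and in $L^1$. The substitution $u=x^{-1/\alpha}$
gives $\int_0^\infty G=\alpha\,\EE[\zeta^{\alpha(b-1)}]$, and both claims follow.
\end{proof}

\end{document}
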